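\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Non-commutative Stone duality by means of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lawson's duality between Boolean inverse $\wedge$-semigroups and Hausdorff Boolean groupoids, morphisms included.
The ultrafilters of an inverse semigroup are the atoms of its semigroup of filters.
We calculate throughout in that larger semigroup, where the algebra is no harder than in the finite case
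and where one formula shows that the dual of a proper morphism is a proper continuous covering functor.
No use is made of cosets, germs, frames or classical Stone duality.
The same lemmas give brief proofs of the Completion Theorem and the Booleanization Theorem that accompany the duality.
\end{abstract}
\maketitle

\section{Introduction}

Constructions leading from inverse semigroups to \'etale groupoids, and back again, are prominent in the books of Renault \cite{Renault} and Paterson \cite{Paterson}.
Lawson turned them into a duality, first for monoids \cite{Law10} and then for semigroups \cite{Law12}.
The purpose of this paper is to simplify the proof of that duality.
The same method handles the other two main theorems of \cite{Law12}, so we prove all three.
We first fix terminology and state the theorems, and then say what is borrowed and what is new.

Let $A$ be a subset of a poset with zero.
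We write $A^{\up}$ for the set of elements lying above some member of $A$,
and $a^{\up}$ and $a^{\dn}$ for the sets of elements above and below $a$.
We call $A$ {\em closed} if $A=A^{\up}$, and {\em directed} if it is non-empty and any two of its members have a lower bound in $A$.
A {\em filter} is a closed directed set that omits $0$, and an {\em ultrafilter} is a maximal filter.
An {\em atom} is a minimal non-zero element.
A {\em Boolean algebra} need not have a top: it is a distributive lattice with zero in which every $a^{\dn}$ is complemented.

Our inverse semigroups have a zero, which homomorphisms preserve, and they carry the natural partial order.
We put $\dom(a)=a^{-1}a$ and $\ran(a)=aa^{-1}$, so that $a\leq b$ means $a=b\,\dom(a)$.
Only the first properties of this order are needed; see Section~1.4 of \cite{Law98}.
It is preserved by multiplication, inversion and homomorphisms;
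the semilattice of idempotents $E(S)$ is an order ideal;
$\dom(ab)\leq\dom(b)$; and
\begin{equation}\label{iso}
\dom\colon a^{\dn}\rightarrow\dom(a)^{\dn}\ \text{ is an order isomorphism, with inverse } e\mapsto ae.
\end{equation}

Elements $a$ and $b$ are {\em compatible} if $a^{-1}b$ and $ab^{-1}$ are idempotents.
An inverse semigroup is {\em distributive} if finite sets of pairwise compatible elements have joins and multiplication distributes over these joins.
It is {\em Boolean} if, in addition, its idempotents form a Boolean algebra.
An {\em inverse $\wedge$-semigroup} is one with all binary meets.
A {\em proper morphism} of Boolean inverse $\wedge$-semigroups is a homomorphism that preserves binary meets,
restricts to a lattice homomorphism on idempotents,
and pulls every ultrafilter back to an ultrafilter.

The set of identities of a groupoid $G$ is $G_{o}$, and $gh$ is defined when $\dom(g)=\ran(h)$.
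A map of groupoids is a functor as soon as it preserves the products that are defined.
A functor $\alpha\colon G\rightarrow H$ is a {\em covering functor} if, whenever $e\in G_{o}$ and $\alpha(e)=\dom(h)$,
there is exactly one $g$ with $\dom(g)=e$ and $\alpha(g)=h$.
A {\em local bisection} is a subset on which $\dom$ and $\ran$ are injective.
A local bisection $U$ satisfies $U^{-1}U=\dom(U)$ and $UU^{-1}U=U$, and subsets of $G_{o}$ multiply by intersection.
So the local bisections form an inverse semigroup, ordered by inclusion, whose idempotents are the subsets of $G_{o}$.
Two of them are compatible exactly when their union is a local bisection.

A topological groupoid is {\em \'etale} if $\dom\colon G\rightarrow G_{o}$ is a local homeomorphism.
A {\em Hausdorff Boolean groupoid} is a Hausdorff \'etale groupoid that has a basis of compact-open local bisections
and whose space of identities has a basis of compact-open sets.
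A continuous map is {\em proper} if compact sets have compact inverse images.
The principal theorem is the following.\\

\noindent
{\bf Duality Theorem} {\em Boolean inverse $\wedge$-semigroups, with proper morphisms, form a category dually equivalent to
that of Hausdorff Boolean groupoids, with proper continuous covering functors.}\\

The other two theorems concern covers.
Let $I$ be an order ideal in a meet semilattice with zero.
A {\em cover} of $I$ is a finite subset $Z\subseteq I$ such that each non-zero element of $I$ has a non-zero meet with some member of $Z$.
In particular, the empty set covers $\{0\}$.
A cover of an element $a$ is a cover of $a^{\dn}$.
A homomorphism $\theta$ from an inverse $\wedge$-semigroup to a distributive inverse semigroup is {\em cover-to-join}
if $\theta(a)=\bigvee\theta(Z)$ for each cover $Z$ of each element $a$.
It is {\em $0$-restricted} if it sends only $0$ to $0$.\\

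\noindent
{\bf Completion Theorem} {\em Every inverse $\wedge$-semigroup $S$ admits a $0$-restricted cover-to-join homomorphism
$\delta\colon S\rightarrow\sD(S)$ to a distributive inverse $\wedge$-semigroup which is universal:
each cover-to-join homomorphism $\theta$ from $S$ to a distributive inverse semigroup $T$ factors as $\theta=\bar{\theta}\delta$
for exactly one homomorphism $\bar{\theta}\colon\sD(S)\rightarrow T$ preserving finite compatible joins.}\\

The universal property determines $\sD(S)$ up to isomorphism, and $S$ is called {\em pre-Boolean} if $\sD(S)$ is Boolean.
A filter is {\em tight} if it intersects every cover of each of its elements.
Write $f^{\perp}$ for the set of elements whose meet with $f$ is zero.
A meet semilattice with zero satisfies the {\em trapping condition} if $e^{\dn}\cap f^{\perp}$ has a cover whenever $0\neq f<e$.\\

\noindent
{\bf Booleanization Theorem} {\em Let $S$ be an inverse $\wedge$-semigroup and $E$ a meet semilattice with zero.
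\begin{enumerate}
\item $S$ is pre-Boolean precisely when $E(S)$ is.
\item $E$ is pre-Boolean precisely when all its tight filters are ultrafilters.
\item $E$ is pre-Boolean precisely when it satisfies the trapping condition.
\end{enumerate}}

In \cite{Law12}, part (3) carries the extra hypothesis that $E$ is $0$-disjunctive, which we shall not need.\\

Our starting point is not new.
Lenz \cite{Lenz} embedded $S$ in an inverse semigroup built from directed sets and singled out its minimal elements.
Lawson, Margolis and Steinberg \cite{LMS} identified this semigroup with the semigroup $\sL(S)$ of filters.
The closest work to ours is \cite{Law10}, whose Propositions~2.12 and 2.13 obtain the groupoid of ultrafilters from the atoms of $\sL(S)$.
There, however, the semigroup $\sL(S)$ is then set aside.
The rest of the proof writes filters as cosets $(aH)^{\up}$ and moves between ultrafilters of $S$ and ultrafilters of $E(S)$.
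Cosets are used in the same way in \cite{Law12,LL,Law22}.
The other usual route builds a groupoid of germs over the Stone space of $E(S)$; see \cite{Paterson,Exel} and the recent account \cite{NT}.

The simplification comes from staying inside $\sL(S)$.
For {\em every} $x\in\sL(S)$, and not only for $x\in S$, let $V_{x}$ be the set of atoms below $x$.
This has two consequences.
\begin{itemize}
\item The algebraic properties of the sets $V_{x}$ become facts about atoms in an arbitrary inverse semigroup.
They are proved as they are for finite semigroups (compare \cite{Law20}), with no mention of filters.
\item A proper morphism $\theta$ extends to a homomorphism $\hat{\theta}$ of the semigroups of filters, and its dual $\alpha$ satisfies
$$\alpha^{-1}(V_{x})=V_{\hat{\theta}(x)}.$$
For $x\in S$, this formula gives continuity, properness and naturality.
For $x$ an atom, it shows that $\alpha$ is a covering functor.
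\end{itemize}
All the lemmas we use are proved below.

\section{Proofs of the main theorems}

The Duality Theorem is proved in Sections~2.1 and 2.2.
The other two theorems are proved afterwards and play no part in it.

\subsection{The groupoid of atoms}

The groupoid $\sG(S)$ is built in three steps.

\begin{center}
{\bf Step~1}
\end{center}

We start with atoms in general.

\begin{lemma}\label{atoms}
Let $L$ be an inverse semigroup with set of atoms $G$.
For $x\in L$ put $V_{x}=\{g\in G\colon g\leq x\}$.
\begin{enumerate}
\item $G$ is a groupoid under the operations of $L$, a product being defined precisely when it is non-zero in $L$.
\item $V_{x}^{-1}=V_{x^{-1}}$, and $\dom$ maps $V_{x}$ bijectively onto $V_{\dom(x)}$. Hence $V_{x}$ is a local bisection.
\item $V_{x}V_{y}=V_{xy}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inversion is an order automorphism, and by \eqref{iso} an element $y$ is an atom if and only if $\dom(y)$ is.
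If $g$ is an atom then $\dom(xg)\leq\dom(g)$, so $xg$ is either zero or an atom with domain $\dom(g)$.
Dually, $gx$ is either zero or an atom with range $\ran(g)$.

(1) For atoms $g$ and $h$, we have $gh\neq0$ if and only if $\dom(g)\ran(h)\neq0$.
Since $\dom(g)$ and $\ran(h)$ are idempotent atoms, this says that $\dom(g)=\ran(h)$.
In that case $gh$ is an atom with domain $\dom(h)$ and range $\ran(g)$.
The remaining groupoid laws are inherited from $L$.

(2) Restrict inversion and the isomorphism \eqref{iso} to atoms.

(3) Clearly $V_{x}V_{y}\subseteq V_{xy}$.
Given $k\in V_{xy}$, put $h=y\,\dom(k)\leq y$ and $g=x\,\ran(h)\leq x$.
Then $gh=xh=xy\,\dom(k)=k$.
So $h$ and $g$ are non-zero, and by the first paragraph $h$, and then $g$, is an atom.
\end{proof}

\begin{center}
{\bf Step~2}
\end{center}

Next we supply an inverse semigroup $S$ with enough atoms.
Let $\sL(S)$ be the set of closed directed subsets of $S$; these are the filters together with $S$ itself.
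Define
$$x\cdot y=\{ab\colon a\in x,\ b\in y\}^{\up}\quad\text{and}\quad x^{-1}=\{a^{-1}\colon a\in x\}.$$
To see that this is an inverse semigroup, we use the familiar principle that completing an ordered algebra by directed sets preserves identities; compare \cite{Bloom}.

\begin{lemma}\label{filters}\mbox{}
\begin{enumerate}
\item $\sL(S)$ is an inverse semigroup with zero $0^{\up}=S$, and $a\mapsto a^{\up}$ embeds $S$ in it.
\item The natural partial order of $\sL(S)$ is reverse inclusion, so its atoms are the ultrafilters of $S$.
\item Every directed subset of $S$ that omits $0$ lies in an ultrafilter.
\item Every homomorphism $\theta\colon S\rightarrow T$ extends to a homomorphism $\hat{\theta}\colon\sL(S)\rightarrow\sL(T)$,
given by $\hat{\theta}(x)=\theta(x)^{\up}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Because the operations of $S$ preserve order, products and inverses of directed sets are directed,
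and $(A^{\up}B^{\up})^{\up}=(AB)^{\up}$ for all subsets $A$ and $B$.
It follows that for any term $w$ in multiplication and inversion,
$$w(x_{1},\ldots,x_{n})=\{w(a_{1},\ldots,a_{n})\colon a_{i}\in x_{i}\}^{\up};$$
the elements chosen at different occurrences of $x_{i}$ can be replaced by one common lower bound in $x_{i}$.
So every identity that holds in $S$ holds in $\sL(S)$.
But inverse semigroups are defined by identities: associativity, $(a^{-1})^{-1}=a$, $aa^{-1}a=a$ and $aa^{-1}bb^{-1}=bb^{-1}aa^{-1}$
(Section~5.1 of \cite{Howie}).
Finally, $0^{\up}\cdot x=0^{\up}=x\cdot0^{\up}$ and $a^{\up}\cdot b^{\up}=(ab)^{\up}$.

(2) The set $y\cdot\dom(x)=\{b\,\dom(a)\colon a\in x,\ b\in y\}^{\up}$ contains $y$, so $x\leq y$ implies $y\subseteq x$.
Conversely, let $y\subseteq x$.
Given $a\in x$ and $b\in y$, choose $c\in x$ below both.
Then $c\leq b\,\dom(a)$ and $b\,\dom(c)=c\leq a$.
The first inequality gives $y\cdot\dom(x)\subseteq x$, and the second gives the reverse inclusion.

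(3) The upward closure of the set is a filter, and Zorn's Lemma applies.

(4) The image of a directed set is directed, and $\theta(A^{\up})^{\up}=\theta(A)^{\up}$.
Hence $\hat{\theta}(a^{\up})=\theta(a)^{\up}$ and $\hat{\theta}(x\cdot y)=(\theta(x)\theta(y))^{\up}=\hat{\theta}(x)\cdot\hat{\theta}(y)$.
\end{proof}

We now identify $a$ with $a^{\up}$, so that $x\leq a$ means $a\in x$.
Define $\sG(S)$ to be the groupoid of atoms of $\sL(S)$.
Lemma~\ref{atoms} provides a local bisection $V_{x}$ of $\sG(S)$ for each $x\in\sL(S)$.
When $a\in S$, the set $V_{a}$ consists of the ultrafilters containing $a$.

\begin{center}
{\bf Step~3}
\end{center}

From here on, $S$ is an inverse $\wedge$-semigroup.
Part (2) of the next lemma is due to Exel; see Lemma~12.3 of \cite{Exel}.

\begin{lemma}\label{sep} Let $a,b\in S$.
\begin{enumerate}
\item $V_{a}\cap V_{b}=V_{a\wedge b}$, and $V_{a}$ is empty if and only if $a=0$.
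\item If an ultrafilter $g$ omits $b$, then $c\wedge b=0$ for some $c\in g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Filters are closed under meets, and Lemma~\ref{filters}(3) applies to $\{a\}$ when $a\neq0$.

(2) The element $\{c\wedge b\colon c\in g\}^{\up}$ of $\sL(S)$ lies strictly below the atom $g$, so it is zero.
\end{proof}

Give $\sG(S)$ the topology with basis $\{V_{a}\colon a\in S\}$.

\begin{proposition}\label{etale}
$\sG(S)$ is a Hausdorff \'etale groupoid.
It is a Hausdorff Boolean groupoid provided that $V_{a}$ is compact for every $a\in S$.
\end{proposition}
\begin{proof}
If $g\neq h$, choose $b\in h\setminus g$ and then $c\in g$ with $c\wedge b=0$; the sets $V_{c}$ and $V_{b}$ separate $g$ and $h$.
Inversion is continuous because $V_{a}^{-1}=V_{a^{-1}}$.
If $g\cdot h\in V_{c}$, then $ab\leq c$ for some $a\in g$ and $b\in h$, and $V_{a}V_{b}=V_{ab}\subseteq V_{c}$.
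So multiplication is continuous, and hence so is $\dom$.
Since $\dom$ maps each basic open set $V_{a}$ bijectively onto the open set $V_{\dom(a)}$, it is a local homeomorphism with open image $\sG(S)_{o}$.
Thus the sets $V_{a}$ contained in $\sG(S)_{o}$ form a basis for that space, and the last assertion follows.
\end{proof}

\subsection{The Duality Theorem}

We treat objects first.
For a Hausdorff Boolean groupoid $G$, let $\sB(G)$ be the set of its compact-open local bisections.

\begin{lemma}\label{BG}
$\sB(G)$ is a Boolean inverse $\wedge$-semigroup, in which meets are intersections and finite compatible joins are unions.
\end{lemma}
\begin{proof}
Let $U,W\in\sB(G)$. Clearly $U^{-1}\in\sB(G)$.
The composable pairs form a closed subset of the compact space $U\times W$, so $UW$ is compact.
If $\sigma\colon\dom(W)\rightarrow W$ is the continuous inverse of $\dom$, then
$$UW=\{g\in G\colon\dom(g)\in\dom(W)\text{ and }g\,\sigma(\dom(g))^{-1}\in U\},$$
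which is open.
So $\sB(G)$ is an inverse semigroup of local bisections.
The rest holds because multiplication distributes over unions, and because
the compact-open subsets of a Hausdorff space are closed under intersection, union and difference.
\end{proof}

\begin{proposition}\label{unit}
Let $S$ be a Boolean inverse $\wedge$-semigroup.
Then $\sG(S)$ is a Hausdorff Boolean groupoid, and $a\mapsto V_{a}$ is an isomorphism $S\rightarrow\sB(\sG(S))$.
\end{proposition}
\begin{proof}
By \eqref{iso}, each $a^{\dn}$ is a Boolean algebra with top $a$.
Let $a\setminus b$ be the complement of $a\wedge b$ in this algebra.
It is the largest $c\leq a$ such that $c\wedge b=0$, so Lemma~\ref{sep} gives
$$V_{a\setminus b}=V_{a}\setminus V_{b}.$$

Suppose that $V_{a}\subseteq\bigcup_{i\in I}V_{b_{i}}$.
The finite meets $a\wedge(a\setminus b_{i_{1}})\wedge\dots\wedge(a\setminus b_{i_{n}})$ form a directed set that lies in no ultrafilter.
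By Lemma~\ref{filters}(3) one of them is zero, and the corresponding sets $V_{b_{i_{1}}},\ldots,V_{b_{i_{n}}}$ cover $V_{a}$.
Thus $V_{a}$ is compact, and $\sG(S)$ is a Hausdorff Boolean groupoid by Proposition~\ref{etale}.

The map $a\mapsto V_{a}$ is a homomorphism by Lemma~\ref{atoms}(3).
It is injective, since $V_{a}\subseteq V_{b}$ forces $a\setminus b=0$, that is, $a\leq b$.
Now let $U\in\sB(\sG(S))$ and, by compactness, write $U=V_{a_{1}}\cup\dots\cup V_{a_{n}}$ with $n\geq1$.
The $V_{a_{i}}$ are pairwise compatible, so by injectivity the $a_{i}$ are too.
Let $a$ be their join, so that $U\subseteq V_{a}$.
De Morgan's law in $a^{\dn}$ gives $\bigwedge_{i}(a\setminus a_{i})=0$.
Hence $V_{a}\setminus U$ is empty, and $U=V_{a}$.
\end{proof}

\begin{proposition}\label{counit}
Let $G$ be a Hausdorff Boolean groupoid, and put $\cF_{g}=\{U\in\sB(G)\colon g\in U\}$.
Then $g\mapsto\cF_{g}$ is an isomorphism of topological groupoids $G\rightarrow\sG(\sB(G))$.
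\end{proposition}
\begin{proof}
Each $\cF_{g}$ is a filter, and $\cF_{g}\subseteq\cF_{h}$ implies $g=h$ because $G$ is Hausdorff.
Any filter in $\sB(G)$ is a family of closed compact sets with the finite intersection property, so it lies in some $\cF_{g}$.
The $\cF_{g}$ are therefore exactly the ultrafilters, and our map is a bijection.
It carries each $U\in\sB(G)$ onto $V_{U}$, so it is a homeomorphism.
If $gh$ is defined, then $gh\in UW$ for all $U\in\cF_{g}$ and $W\in\cF_{h}$, which says that $\cF_{gh}\leq\cF_{g}\cdot\cF_{h}$.
A non-zero product of atoms is an atom, so equality holds.
Thus the map is a bijective functor, and so an isomorphism.
\end{proof}

We turn to morphisms.

\begin{lemma}\label{Gtheta}
Let $\theta\colon S\rightarrow T$ be a proper morphism of Boolean inverse $\wedge$-semigroups,
and define $\alpha\colon\sG(T)\rightarrow\sG(S)$ by $\alpha(g)=\theta^{-1}(g)$.
Then
\begin{equation}\label{key}
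\alpha^{-1}(V_{x})=V_{\hat{\theta}(x)}\quad\text{for all }x\in\sL(S),
\end{equation}
and $\alpha$ is a proper continuous covering functor.
\end{lemma}
\begin{proof}
Both $\alpha(g)\leq x$ and $g\leq\hat{\theta}(x)$ say that $\theta(x)\subseteq g$. This proves \eqref{key}.

Taking $x\in S$ shows that $\alpha$ is continuous.
A compact subset of $\sG(S)$ is closed and lies in a finite union $\bigcup_{i}V_{a_{i}}$.
Its inverse image is then a closed subset of the compact set $\bigcup_{i}V_{\theta(a_{i})}$, so $\alpha$ is proper.

Taking $x$ to be an atom $h$ shows that the fibre of $\alpha$ over $h$ is $V_{\hat{\theta}(h)}$.
If $\alpha(g)=h$ and $\alpha(g')=h'$ and $g\cdot g'\neq0$, then $g\cdot g'\leq\hat{\theta}(h\cdot h')$.
So $h\cdot h'$ is non-zero, hence an atom, and $\alpha(g\cdot g')=h\cdot h'$.
Thus $\alpha$ is a functor.
By Lemma~\ref{atoms}(2), $\dom$ maps the fibre $V_{\hat{\theta}(h)}$ over $h$ bijectively onto the fibre $V_{\hat{\theta}(\dom(h))}$ over $\dom(h)$.
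Therefore $\alpha$ is a covering functor.
\end{proof}

\begin{lemma}\label{Balpha}
Let $\alpha\colon G\rightarrow H$ be a proper continuous covering functor of Hausdorff Boolean groupoids.
Then $\theta(U)=\alpha^{-1}(U)$ defines a proper morphism $\theta\colon\sB(H)\rightarrow\sB(G)$, and
\begin{equation}\label{points}
\theta^{-1}(\cF_{g})=\cF_{\alpha(g)}\quad\text{for all }g\in G.
\end{equation}
\end{lemma}
\begin{proof}
The set $\theta(U)$ is compact-open.
Two of its elements with the same domain have the same image in the local bisection $U$, so they are equal because $\alpha$ is a covering functor.
Applying this to $U^{-1}$ as well shows that $\theta(U)\in\sB(G)$.

Clearly $\theta(U)\theta(W)\subseteq\theta(UW)$.
Conversely, let $\alpha(g)=uw$ with $u\in U$ and $w\in W$.
Choose $k$ with $\dom(k)=\dom(g)$ and $\alpha(k)=w$.
Then $\alpha(gk^{-1})=u$, so $g=(gk^{-1})k\in\theta(U)\theta(W)$.
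Thus $\theta$ is a homomorphism, and it preserves intersections and unions.
Both sides of \eqref{points} consist of those $U$ that contain $\alpha(g)$.
Every ultrafilter of $\sB(G)$ is some $\cF_{g}$, so $\theta$ is proper.
\end{proof}

\begin{center}
{\bf Proof of the Duality Theorem}
\end{center}

\begin{proof}
Let $\sG$ and $\sB$ act on morphisms by taking inverse images.
By Lemmas~\ref{Gtheta} and \ref{Balpha}, they are contravariant functors between the two categories.
Propositions~\ref{unit} and \ref{counit} give isomorphisms $S\cong\sB(\sG(S))$ and $G\cong\sG(\sB(G))$.
The first is natural by \eqref{key} with $x\in S$, and the second by \eqref{points}.
\end{proof}

\subsection{The Completion Theorem}

Let $S$ be any inverse $\wedge$-semigroup.
The following translation of covers goes back to Lenz \cite{Lenz}.

\begin{lemma}\label{covers}
Let $a\in S$ and let $B\subseteq S$ be finite.
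Then $V_{a}\subseteq\bigcup_{b\in B}V_{b}$ if and only if $\{a\wedge b\colon b\in B\}$ is a cover of $a$.
In particular, every ultrafilter is tight.
\end{lemma}
\begin{proof}
Suppose that the inclusion holds and that $0\neq c\leq a$.
An ultrafilter containing $c$ contains some $b\in B$, so $c\wedge a\wedge b\neq0$.
Suppose instead that some $g\in V_{a}$ omits every $b\in B$.
By Lemma~\ref{sep}(2), on taking a finite meet, we find $c\in g$ with $c\leq a$ and $c\wedge b=0$ for all $b\in B$.
As $c\neq0$, we do not have a cover.
\end{proof}

For a finite set $A\subseteq S$, put $U_{A}=\bigcup_{a\in A}V_{a}$.
Define $\sD(S)$ to be the set of those $U_{A}$ that are local bisections of $\sG(S)$, and put $\delta(a)=V_{a}$.
We do not require $A$ itself to be compatible.

\begin{center}
{\bf Proof of the Completion Theorem}
\end{center}

\begin{proof}
We have $U_{A}U_{B}=U_{AB}$, and $\sD(S)$ is also closed under inverses, intersections and compatible unions.
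So it is a distributive inverse $\wedge$-semigroup.
The homomorphism $\delta$ is $0$-restricted by Lemma~\ref{sep}(1) and cover-to-join by Lemma~\ref{covers}.

Let $\theta\colon S\rightarrow T$ be cover-to-join.
By Lemma~\ref{covers},
\begin{equation}\label{ctj}
V_{a}\subseteq U_{B}\quad\text{implies}\quad\theta(a)=\bigvee_{b\in B}\theta(a\wedge b).
\end{equation}
In particular, $V_{a}=V_{b}$ implies that $\theta(a)=\theta(a\wedge b)=\theta(b)$.
Hence, if $V_{s}$ is idempotent, then $V_{s}=V_{\dom(s)}$ and $\theta(s)$ is idempotent.
Let $U_{A}\in\sD(S)$.
Applying the last observation to $s=a^{-1}a'$ and $s=a'a^{-1}$, for $a,a'\in A$, shows that the elements of $\theta(A)$ are pairwise compatible.
Put
$$\bar{\theta}(U_{A})=\bigvee\theta(A).$$
If $U_{A}=U_{B}$, then \eqref{ctj} gives $\theta(a)\leq\bigvee\theta(B)$ for each $a\in A$, and symmetrically; so $\bar{\theta}$ is well defined.
It preserves joins because $U_{A}\cup U_{B}=U_{A\cup B}$, and products because $U_{A}U_{B}=U_{AB}$ and $T$ is distributive.
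Evidently $\bar{\theta}\delta=\theta$, and $\bar{\theta}$ is unique because $U_{A}=\bigvee\delta(A)$.
\end{proof}

\subsection{The Booleanization Theorem}

All three parts follow from one cycle of implications, which also yields the Comparison Theorem of \cite{Law12}.
The step (2)$\Rightarrow$(3) adapts an argument of \cite{LawC}, and (3)$\Rightarrow$(4) rests on Exel's observation \cite{Exel} that tightness is a closed condition.

\begin{proposition}\label{cycle}
For an inverse $\wedge$-semigroup $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is pre-Boolean.
\item $E(S)$ satisfies the trapping condition.
\item Every tight filter in $S$ is an ultrafilter.
\item $V_{a}$ is compact for every $a\in S$.
\end{enumerate}
When they hold, $\sG(S)$ is a Hausdorff Boolean groupoid and $\sD(S)=\sB(\sG(S))$.
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). Let $f<e$ in $E(S)$.
The lattice operations on $E(\sD(S))$ are intersection and union, so $V_{e}\setminus V_{f}=U_{Z}$ for some finite $Z$.
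Replacing each $z\in Z$ by $z\wedge e$, we may assume that $Z\subseteq e^{\dn}\subseteq E(S)$.
Then $Z\subseteq f^{\perp}$ by Lemma~\ref{sep}(1), and $Z\cup\{f\}$ covers $e$ by Lemma~\ref{covers}.
Hence $Z$ covers $e^{\dn}\cap f^{\perp}$.

(2)$\Rightarrow$(3). By \eqref{iso}, the semilattice $(S,\wedge)$ also satisfies the trapping condition.
Let $F$ be a tight filter, let $g\supseteq F$ be an ultrafilter, and let $b\in g$.
Choose $a\in F$ and put $c=a\wedge b\in g$.
If $c=a$ then $b\in F$.
Otherwise, take a cover $Z$ of $a^{\dn}\cap c^{\perp}$.
Then $Z\cup\{c\}$ covers $a$ and so intersects $F$.
No member of $Z$ lies in $g$, so $c\in F$ and again $b\in F$.
Thus $F=g$.

(3)$\Rightarrow$(4). Regard the subsets of $S$ as points of the compact space $\{0,1\}^{S}$.
The tight filters containing $a$ are the subsets $F$ such that
$a\in F$; $0\notin F$; $s\wedge t\in F$ if and only if $s,t\in F$; and $F\cap Z\neq\emptyset$ whenever $s\in F$ and $Z$ covers $s$.
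Each instance of these conditions involves finitely many coordinates, so these filters form a closed, and hence compact, set.
By (3) and Lemma~\ref{covers}, this set is $V_{a}$.
The product topology on $V_{a}$ is at least as fine as the topology from $\sG(S)$, so $V_{a}$ is compact in $\sG(S)$.

(4)$\Rightarrow$(1). By Proposition~\ref{etale}, $\sG(S)$ is a Hausdorff Boolean groupoid, and its compact-open subsets are exactly the sets $U_{A}$.
Hence $\sD(S)=\sB(\sG(S))$, which is Boolean by Lemma~\ref{BG}.
\end{proof}

\begin{center}
{\bf Proof of the Booleanization Theorem}
\end{center}

\begin{proof}
Condition (2) of Proposition~\ref{cycle} is the same for $S$ as for $E(S)$, which proves part (1).
Parts (2) and (3) follow from the proposition with $S=E$.
\end{proof}

\subsection{Concluding remarks}

The arguments on the groupoid side, namely Lemma~\ref{BG}, Proposition~\ref{counit} and Lemma~\ref{Balpha}, are essentially the standard ones, as in \cite{Law10}.
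The saving is in the passage from semigroups to groupoids.
Lemma~\ref{atoms} and formula \eqref{key} replace the theory of cosets and idempotent filters,
and at no point do we compare the ultrafilters of $S$ with those of $E(S)$.
Classical Stone duality is the case $S=E(S)$ of the theorem and is not an ingredient of its proof.
For the other two theorems, we have no need of the separative quotient, the Schein completion,
or the description of the tight filters as the closure of the ultrafilters, all of which are used in \cite{Law12}.

The duality has been extended to non-Hausdorff groupoids and to wider classes of morphisms \cite{LL,KL,Law22},
and a Boolean completion of an arbitrary inverse semigroup is constructed in \cite{LV}.
We have confined ourselves to the theorems of \cite{Law12} and make no claim about these extensions.

\end{document}
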